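\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\ed}{\mathsf e}
\newcommand{\nn}{\mathsf n}
\newcommand{\da}{\mathsf a}
\newcommand{\sys}{\operatorname{sys}}
\newcommand{\SL}{\operatorname{SL}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title{Square-root cancellation for multiple Lambert series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula of Hardy--Ramanujan type for the coefficients of multiple Lambert series of arbitrary depth and level. In weight $k$ the error term is $O(n^{(k-1)/2+7/64+\eps})$, and in mean square it has the optimal exponent $(k-1)/2$. We also show that $7/64$ can be replaced by $0$ for all such series if and only if the Ramanujan--Petersson conjecture holds for Maass forms. The proofs rearrange each dyadic block of the series into products of binary sums and then apply Hecke operators.
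\end{abstract}

\maketitle

\section{Introduction}

In 1916, Ramanujan \cite{Ram} studied products of the Lambert series
\[
\sum_{n=1}^\infty\frac{n^aq^n}{1-q^n}=\sum_{n=1}^\infty\sigma_a(n)q^n .
\]
For odd $a$ and $b$, he found the main terms of $\sum_m\sigma_a(m)\sigma_b(n-m)$ and predicted that the error is $O(n^{(a+b+1)/2+\eps})$, essentially the square root of the sum itself. His prediction follows from Deligne's theorem \cite{Del}, because these products are linear combinations of quasimodular forms.

Most series built from Lambert series are not quasimodular. Amdeberhan, Andrews and Ballantine \cite{AAB} studied double Lambert series and called for methods that would put individual results on multiple Lambert series into a general setting. Their test case was the series
\[
Y(q)=\sum_{m,n\ge1}\frac{(-1)^mq^{2mn+m}}{(1-q^{2m-1})(1+q^n)}
\]
of Andrews, Dixit, Schultz and Yee \cite{ADSY}. Cui and Tang \cite{CT} rearranged $Y(q)$ into an eta quotient times a single Lambert series; see also \cite{Fang}, and \cite{CX,CKS} for further reductions. Such reductions are known only for special series. We show here that Ramanujan's square-root principle requires neither a reduction nor modularity.

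Let $\N=\{1,2,\dots\}$. Let $Q(\mathbf u,\mathbf v)$ be a bilinear form in $\mathbf u=(u_1,\dots,u_r)$ and $\mathbf v=(v_1,\dots,v_{r'})$ with nonnegative integer coefficients, in which every variable occurs, and let $\rho$ be the rank of its $r\times r'$ matrix. Let $P(\mathbf u,\mathbf v)$ be a polynomial whose coefficients are periodic functions of $(\mathbf u,\mathbf v)$ modulo some integer. We call
\[
\sum_{\mathbf u\in\N^r}\sum_{\mathbf v\in\N^{r'}}P(\mathbf u,\mathbf v)\,q^{Q(\mathbf u,\mathbf v)}
\]
a \emph{multiple Lambert series} of \emph{weight} $r+r'-\rho+\deg P$. Summing over $\mathbf v$ gives the familiar shape, an $r$-fold sum of rational functions of $q^{u_1},\dots,q^{u_r}$. Let $\mathcal L_k$ be the complex span of the series of weight at most $k$, so that $\mathcal L_k\mathcal L_{k'}\subset\mathcal L_{k+k'}$.

For example, $q^{-1}Y(q^2)\in\mathcal L_2$, with $Q=u_1v_1+u_1v_2+u_2v_2$. The generating function of the number $p_r(n)$ of partitions of $n$ with exactly $r$ part sizes, which goes back to MacMahon \cite{Mac}, lies in $\mathcal L_r$. The $q$-analogues of multiple zeta values of weight $k\ge1$ in \cite{Bac,BKu} lie in $\mathcal L_k$.

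Let $F=\sum a(n)q^n\in\mathcal L_k$ and $e(x)=e^{2\pi ix}$. For a reduced fraction $h/c$, the series
\[
L(s,h/c)=\sum_{n=1}^\infty a(n)e(hn/c)n^{-s}
\]
continues meromorphically, with poles only at integers $j\le k$ (Lemma \ref{lem:cont}). Put
\[
\alpha_{j,l}(h/c)=\Res_{s=j}\frac{(s-j)^l}{l!}L(s,h/c),\qquad
A_{j,l}(c,n)=\sideset{}{^*}\sum_{h\bmod c}\alpha_{j,l}(h/c)\,e(-hn/c),
\]
where $*$ means $(h,c)=1$. For each $j$ only finitely many $l\ge0$ occur. For $j\ge1$, the numbers $\alpha_{j,l}(h/c)$ encode the terms $t^{-j}(\log t)^l$ in the expansion of $F(e(h/c)e^{-t})$ as $t\to0^+$.

Let $\theta\ge0$ be such that the normalized Hecke eigenvalues of all Maass newforms, of weight $0$ or $1$ and of any level and character, satisfy $|\lambda(n)|\le\sigma_0(n)n^\theta$. Kim and Sarnak \cite{Kim} proved that $\theta=7/64$ is admissible. The Ramanujan--Petersson conjecture asserts that $\theta=0$ is admissible. Fix a smooth even function $V$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$.

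Our main result states that the singularities of $F$ at the roots of unity determine $a(n)$ down to square-root size, up to a factor $n^{\theta+\eps}$.

\begin{theorem}\label{thm:main}
Let $F\in\mathcal L_k$. For $k/2+1\le j\le k$, the series
$\mathfrak S_{j,l}(n)=\sum_{c\ge1}A_{j,l}(c,n)$ converges and is $O(n^\eps)$. Define $E(n)$ by
\[
a(n)=\sum_{k/2+1\le j\le k}\ \sum_l\mathfrak S_{j,l}(n)\,n^{j-1}(\log n)^l+E(n).
\]
If $k$ is even, then
\begin{equation}\label{eq:even}
E(n)=O\big(n^{(k-1)/2+\theta+\eps}\big).
\end{equation}
If $k$ is odd, then
\begin{equation}\label{eq:odd}
E(n)=n^{(k-1)/2}\sum_l(\log n)^l\sum_{c\ge1}V\Big(\frac c{\sqrt n}\Big)A_{(k+1)/2,\,l}(c,n)
+O\big(n^{(k-1)/2+\theta+\eps}\big).
\end{equation}
\end{theorem}

For instance, for every $r$ we obtain formulas with error $O(n^{(r-1)/2+7/64+\eps})$ for $p_r(n)$ and for the number of representations $n=u_1v_1+\dots+u_rv_r$ in positive integers. On average, both $\theta$ and the extra sum in \eqref{eq:odd} disappear.

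\begin{theorem}\label{thm:mean}
For every $k\ge1$ and $F\in\mathcal L_k$, we have
$\sum_{n\le X}|E(n)|^2=O(X^{k+\eps})$.
\end{theorem}

The exponent cannot be lowered in general, since $\Delta=\sum\tau(n)q^n$ lies in $\mathcal L_{12}$ by \cite{Ram} and has $E(n)=\tau(n)$. Our last result shows that the role of Maass forms in Theorem \ref{thm:main} is intrinsic.

\begin{theorem}\label{thm:conv}
The estimates \eqref{eq:even} and \eqref{eq:odd} hold with $0$ in place of $\theta$, for all $k$ and all $F\in\mathcal L_k$, if and only if the Ramanujan--Petersson conjecture is true.
\end{theorem}

Earlier asymptotic results with power savings mainly concern products of single Lambert series. Estermann \cite{Est} treated sums of two and of three products. Motohashi \cite{Mot} treated $\sum\sigma_0(m)\sigma_0(n-m)$ by spectral methods, and his theorem is the model for \eqref{eq:even}. Lemke Oliver, Shrestha and Thorne \cite{LST} obtained secondary terms for $\sum\sigma_a(m)\sigma_b(n-m)$. For comparison, the circle method with Weil's bound, applied to a quadratic form in $2k\geq4$ variables with a smooth weight, gives the error exponent $(k-1)/2+1/4+\eps$; see Heath-Brown \cite{HB}. In higher depth, Bachmann and Kanno \cite{BKa} and Yu \cite{Yu} recently studied the modular transformations of multiple Eisenstein series of level one. Yu also continued their untwisted $L$-functions, using work of Sargos \cite{Sar}. We know of no earlier formula of the strength of Theorem \ref{thm:main} in arbitrary depth.

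We borrow three ideas: Mellin--Barnes continuation as in Matsumoto \cite{Mat}, the dyadic treatment of sharply truncated theta sums as automorphic functions as in Cellarosi and Marklof \cite{CM}, and the use of Sobolev norms in place of a trace formula as in \cite{BH,Ven}.

Sect.~\ref{sec:main} contains seven lemmas, followed by the proof of Theorem \ref{thm:main}. Theorem \ref{thm:mean} is deduced from the same lemmas in Sect.~\ref{sec:mean}, and Theorem \ref{thm:conv} is proved in Sect.~\ref{sec:conv}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

By linearity we may assume that
\[
F(q)=\sum_{\mathbf m\in\N^D}\phi(\mathbf m)\,\mathbf m^\beta q^{Q(\mathbf m)},\qquad
D=r+r',\qquad D-\rho+|\beta|\le k,
\]
where $\mathbf m=(\mathbf u,\mathbf v)$, $\beta$ is a multi-index, and $\phi$ is periodic modulo $M$. We regard the $D$ variables as the vertices of a bipartite graph, with one edge for each monomial of $Q$. Implied constants may depend on $F$, on $\eps$, and on all data described as fixed.

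A \emph{test function} is a smooth function $w$ supported in $[1/2,3]$. For $X\ge1$ we introduce
\[
S_w(x)=\sum_{m\ge1}a(m)w(m/X)e(mx),\qquad \tilde w(s)=\int_0^\infty w(t)t^{s-1}\,dt.
\]
We also write $\check f(x)=\int_\R f(t)e(tx)\,dt$.

The first lemma continues $L(s,h/c)$. It is essential that the exponent $K$ in it does not depend on $J$.

\begin{lemma}\label{lem:cont}
The series $L(s,h/c)$ converges absolutely for $\Re s>k$ and continues meromorphically to $\mathbb C$. There is a constant $K$ with the following property. For each fixed integer $J\ge0$ there is a nonzero polynomial $p$, independent of $h/c$ and with only integer zeros, such that $p(s)L(s,h/c)$ is holomorphic for $-J-1\le\Re s\le k+1$ and satisfies there
\[
p(s)L(s,h/c)\ll c^{K-2\Re s}(1+|s|)^{O_J(1)}.
\]
\end{lemma}

\begin{proof}
A nonzero minor of order $\rho$ provides $\rho$ disjoint edges. If $Q(\mathbf m)\le X$, each of these pairs of variables has $O(X^{1+\eps})$ values and each other variable has at most $X$ values. Hence $\sum_{n\le X}|a(n)|\ll X^{k+\eps}$, which gives the convergence.

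Splitting $\mathbf m$ into classes modulo $Mc$ writes $L(s,h/c)$ as $(Mc)^{|\beta|-2s}$ times a combination, with bounded coefficients, of $(Mc)^D$ series
\[
\mathcal Z(s)=\sum_{\mathbf x\in\xi+\Z_{\ge0}^D}\mathbf x^\beta Q(\mathbf x)^{-s},\qquad \xi\in[1/(Mc),1]^D.
\]
Attach a complex variable $z_\ed$ to each edge $\ed$, and put $z_i=\sum_{\ed\ni i}z_\ed$ for each vertex $i$. Let $z^0$ be the point with all $z_\ed=k+1$, and let $\sigma_0$ be the sum of its coordinates. For $\Re s=\sigma_0$, the Mellin--Barnes formula gives
\begin{equation}\label{eq:MB}
\Gamma(s)\mathcal Z(s)=\int\mathcal I(z)\,dz,\qquad
\mathcal I(z)=\prod_\ed\Gamma(z_\ed)Q_\ed^{-z_\ed}\prod_i\zeta(z_i-\beta_i,\xi_i).
\end{equation}
Here the $Q_\ed$ are the coefficients of $Q$, $\zeta$ is the Hurwitz zeta function, and $dz$ is a suitably normalized Lebesgue measure on $\{\Re z=z^0,\ \sum z_\ed=s\}$.

Let $\gamma$ be a simple path from a $\mathbf u$-vertex to a $\mathbf v$-vertex. Let $d_\gamma$ be the vector with entries $1,-1,\dots,-1,1$ along $\gamma$ and $0$ elsewhere. Adding $d_\gamma$ to $z$ increases $\sum z_\ed$ by $1$, increases $z_i$ by $1$ at the two ends of $\gamma$, and fixes the other $z_i$. Let $p_\gamma$ be the product of those polar forms $z_\ed+m$ ($m\in\Z_{\ge0}$) and $z_i-\beta_i-1$ that vanish somewhere on the segment
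\[
\Sigma_\gamma=\{z^0-td_\gamma:0\le t\le\sigma_0+J+1\}.
\]
Then $p_\gamma\mathcal I$ is holomorphic for $\Re z$ near $\Sigma_\gamma$. No polar form vanishes at $z^0$, so every factor of $p_\gamma$ is nonconstant in the direction $d_\gamma$.

We claim that $\sum z_\ed$ takes only finitely many values on the common zeros of the $p_\gamma$, and that these are integers. The set of common zeros is a finite union of affine spaces, each obtained by choosing one factor from every $p_\gamma$. Consider one such space. Mark the edges and vertices whose forms were chosen, and delete the marked edges. No component of the remaining graph contains both an unmarked $\mathbf u$-vertex and an unmarked $\mathbf v$-vertex. Indeed, for a path $\gamma$ joining them in that component, all the chosen forms would be constant in the direction $d_\gamma$, including the one chosen from $p_\gamma$. Thus in each component all vertices on one side are marked. Adding their $z_i$, and noting that $z_\ed\in\Z$ for marked edges, we see that the sum of the $z_\ed$ over the component is an integer. So $\sum z_\ed$ is integral, hence constant, on the affine space. This proves the claim.

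By the Nullstellensatz there is a nonzero polynomial $p$ with only integer zeros such that $p(\sum z_\ed)=\sum_\gamma g_\gamma p_\gamma$ for some polynomials $g_\gamma$. None of these polynomials depends on $\xi$. Now \eqref{eq:MB} becomes
\[
p(s)\Gamma(s)\mathcal Z(s)=\sum_\gamma\int_{\sum t_\ed=0}(g_\gamma p_\gamma\mathcal I)\big(z^0+(s-\sigma_0)d_\gamma+it\big)\,dt,
\]
and the right side is holomorphic for $-J-1\le\Re s\le\sigma_0$. On every $\Sigma_\gamma$ we have $z_i\le\sigma_0$. So each Hurwitz factor, with its pole removed, is at most $\xi_i^{-\sigma_0}$ times a polynomial in $|z|$. By Stirling's formula, $p(s)\mathcal Z(s)\ll c^{D\sigma_0}(1+|s|)^{O_J(1)}$. The lemma follows with $K=D\sigma_0+D+k$.
\end{proof}

Mellin inversion and a shift to $\Re s=-J-1/2$ now give an integer $l_J$ such that, for $c^2\le X$,
\begin{equation}\label{eq:local}
S_w(h/c)=\sum_{-J\le j\le k}\Res_{s=j}L(s,h/c)\tilde w(s)X^s
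+O\big(\|w\|_{C^{l_J}}\,c^K(c^2/X)^J\big).
\end{equation}

We turn to the automorphic input. The group $G=\SL_2(\R)$ acts on row vectors. Put
\[
\nn_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
\da_y=\begin{pmatrix}y^{1/2}&0\\0&y^{-1/2}\end{pmatrix},\qquad
\bar\nn_t=\begin{pmatrix}1&0\\t&1\end{pmatrix}.
\]
Let $\partial_+,\partial_0,\partial_-$ be the derivatives at $t=0$ of right translation by $\nn_t,\da_{\exp t},\bar\nn_t$. Fix $N\ge1$. For a function $\Psi$ on $\Gamma(N)\backslash G$, let $\|\Psi\|$ be its $L^2$-norm for the invariant probability measure, let $\|\Psi\|_{C^l}$ be the supremum of its derivatives of order at most $l$ in these three directions, and put
\[
\widehat\Psi(n,y)=\frac1N\int_0^N\Psi(\nn_x\da_y)e(-nx)\,dx.
\]
For $(a,N)=1$, choose $\gamma_a\in\SL_2(\Z)$ congruent to $\operatorname{diag}(a^{-1},a)$ modulo $N$, and put $\Psi_a(g)=\Psi(\gamma_ag)$. The Hecke operators on $\Gamma_1(N)\backslash G$ are
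\[
T_n\Psi(g)=\sum_{\substack{ad=n\\(a,N)=1}}\ \sum_{b\bmod d}
\Psi_a\Big(n^{-1/2}\begin{pmatrix}a&b\\0&d\end{pmatrix}g\Big).
\]
They commute with right translations, and summing over $b$ gives
\begin{equation}\label{eq:heckeF}
T_n\Psi(\nn_x\da_y)=\sum_{\substack{ad=n\\(a,N)=1}}d\sum_{m\in\Z}\widehat{\Psi_a}(dm,ay/d)\,e(amx).
\end{equation}

We use two known facts. First, if $\Psi\in L^2(\Gamma_1(N)\backslash G)$ has mean zero, then
\begin{equation}\label{eq:hecke}
\|T_n\Psi\|\ll n^{1/2+\theta+\eps}\|\Psi\|.
\end{equation}
For $(n,N)=1$ this is the usual consequence of the spectral decomposition, Deligne's theorem and the definition of $\theta$; compare \cite{COU}. If $p\mid N$, then $T_{p^m}=T_p^m$. By newform theory, in each nontrivial cuspidal or Eisenstein constituent $T_p$ acts through a matrix of bounded size and of norm at most $p$, with eigenvalues of modulus at most $p^{1/2+\theta}$. Unitary triangularization gives $\|T_p^m\|\ll m^{O(1)}p^{m(1/2+\theta)}$, so \eqref{eq:hecke} holds for all $n$.

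Second, pieces of closed horocycles are effectively equidistributed \cite{Str}. There are $0<\eta_0<1$ and $l_0\ge2$ such that, for smooth $\Psi$ on $\Gamma(N)\backslash G$, $0\le b\le N$ and $0<y\le1$,
\begin{equation}\label{eq:equi}
\int_0^b\Psi(\nn_x\da_y)\,dx=b\int\Psi+O\big(y^{\eta_0}\|\Psi\|_{C^{l_0}}\big).
\end{equation}

The next bound uses only half a derivative in the direction $\partial_-$.

\begin{lemma}\label{lem:trace}
Let $\Psi$ be smooth and compactly supported on $\Gamma(N)\backslash G$. Put
$B_0=\|\Psi\|+\|\partial_0\Psi\|$ and $B_1=\|\partial_-\Psi\|+\|\partial_-\partial_0\Psi\|$. For $n\ge1$ and $y>0$,
\[
|\widehat\Psi(n,y)|^2\ll n^{2\theta-1+\eps}\big((1+ny)B_0^2+nyB_0B_1\big).
\]
\end{lemma}

\begin{proof}
Replace $\Psi(g)$ by $N^{-1}\sum_{b\bmod N}\Psi(\nn_bg)-\int\Psi$. This preserves $\widehat\Psi(n,y)$ and does not increase $B_0$ or $B_1$. Now $\Psi$ is $\Gamma_1(N)$-invariant, and it and its derivatives have mean zero. Put $Y=ny$ and $\Psi'=T_n\Psi$. By \eqref{eq:heckeF},
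\[
\widehat\Psi(n,y)=n^{-1}\widehat{\Psi'}(1,Y).
\]

Let $\sigma=\min(1,Y)$, and let $\mathcal R$ be the set of $\nn_x\da_v\bar\nn_t$ with $0\le x<1$, $Y\le v\le2Y$ and $0\le t<\sigma$. Such a matrix has bottom row $v^{-1/2}(t,1)$, and any two of these rows have determinant of modulus less than $1$. So if $g$ and $\gamma g$ lie in $\mathcal R$ with $\gamma\in\SL_2(\Z)$, then $\gamma$ is upper triangular, and hence $\gamma=1$. Thus $\mathcal R$ embeds in the quotient. Haar measure on $\mathcal R$ is a constant multiple of $v^{-2}\,dx\,dv\,dt$.

We use the inequality $|f(0)|^2\le b^{-1}\int_0^b|f|^2+2\int_0^b|ff'|$. In the variable $\log v$ it gives
\[
|\widehat{\Psi'}(1,Y)|^2\ll\sum_{\Theta\in\{\Psi',\partial_0\Psi'\}}\int_Y^{2Y}\!\!\int_0^1|\Theta(\nn_x\da_v)|^2\,dx\,\frac{dv}v.
\]
In the variable $t$, with $b=\sigma$, it bounds each double integral by
\[
O\big(Y\sigma^{-1}\|\Theta\|^2+Y\|\Theta\|\,\|\partial_-\Theta\|\big).
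\]
Since $T_n$ commutes with the derivatives, \eqref{eq:hecke} completes the proof.
\end{proof}

To apply this to $S_w$, put $g_x=\nn_x\da_{1/X}$, so that
\begin{equation}\label{eq:vector}
(c,-h)g_x=\big(c/\sqrt X,\ (cx-h)\sqrt X\big).
\end{equation}
Let $\sys(g)$ be the length of a shortest nonzero vector of $\Z^2g$. In sums over $\mathbf p\in\Z^2$ we write $\mathbf pg=(z_1,z_2)$. Since $\Z^2g$ is unimodular, two of its vectors are parallel whenever the product of their lengths is less than $1$.

In the next three lemmas $w$ is fixed, and $Z\ge(2nX)^{\delta_0}$ for some fixed $\delta_0>0$. We may assume that $Z$ is large. We write $A\lessapprox B$ for $A\ll Z^{O(1)}B$, \emph{where the exponent depends only on $F$}. A quantity is \emph{negligible} if it is $O_B(Z^{-B})$ for every $B$.

Fix a smooth $\psi$ supported in $[1/2,2]$ with $\sum_{i\ge0}\psi(t/2^i)=1$ for $t\ge1$. Using it in each variable splits $S_w$ into $O((\log2X)^D)$ blocks
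\[
S_{\mathbf U}(x)=\mathbf U^\beta\sum_{\mathbf m\in\Z^D}\phi(\mathbf m)\,\Xi(m_1/U_1,\dots,m_D/U_D)\,e(xQ(\mathbf m)).
\]
Here the $U_i\ge1$ are powers of $2$, the maximum of $U_iU_{i'}$ over all edges $\{i,i'\}$ is $\asymp X$, and $\Xi$ is supported in $[1/2,2]^D$ with each derivative bounded uniformly in $X$ and $\mathbf U$.

\begin{lemma}\label{lem:loc}
\textup{(i)} If $\sys(g_x)\ge Z^{-2}$, then $S_{\mathbf U}(x)$ is negligible unless all $U_i\le Z^4\sqrt X$.

\textup{(ii)} The sum $S_w(x)$ is negligible unless $\Z^2g_x$ contains a vector with $0<z_1\ll1$ and $|z_2|\ll Zz_1$.
\end{lemma}

\begin{proof}
Fix a vertex $i$, and let $U^*$ be the largest $U_{i'}$ among its neighbours, so that $U^*\ll X/U_i$. When the other variables are fixed, $Q$ is linear in $m_i$ with integer slope $\asymp U^*$. By Poisson summation in $m_i$, the block is negligible unless there are integers $b\asymp U^*$ and $b'$ with $b\ge1$ and $|bx-b'|\le Z/U_i$. In that case $(b,-b')g_x$ has length $\ll Z\sqrt X/U_i$, by \eqref{eq:vector}. This proves (i).

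For (ii), take an edge maximizing $U_iU_{i'}$, with $U_i\ge U_{i'}$. Then $U^*\asymp X/U_i$ and $U_i\gg\sqrt X$, so the same vector has the stated properties.
\end{proof}

Let $\varphi$ be a fixed function on $(\Z/N\Z)^2$, let $f$ be a Schwartz function on $\R^2$, and let $X^{-1/2}\le\mu\le\nu\le Z^4$. Define a function on $\Gamma(N)\backslash G$ by
\begin{equation}\label{eq:Phi}
\Phi(g)=\nu\sum_{\mathbf p\ne0}\varphi(\mathbf p)f(z_1/\mu,\nu z_2).
\end{equation}
Let $\Omega$ be the set where $\sys(g)\ge Z^{-3}$, and let $\|\cdot\|_\Omega$ be the $L^2$-norm on it.

\begin{lemma}\label{lem:binary}
We have $\sup_\Omega|\Phi|\lessapprox1$ and $\|\Phi\|_\Omega\lessapprox(\mu\nu)^{1/2}$, with constants controlled by a Schwartz seminorm of $f$. Moreover, $(\mu\nu)^{-1}\partial_+\Phi$, $\partial_0\Phi$ and $\mu\nu\,\partial_-\Phi$ have the form \eqref{eq:Phi}, with $f(t_1,t_2)$ replaced by $t_1f_{t_2}$, $(t_1f_{t_1}-t_2f_{t_2})/2$ and $t_2f_{t_1}$, respectively.
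\end{lemma}

\begin{proof}
The derivatives follow from the chain rule. The points $(z_1/\mu,\nu z_2)$ form a lattice of covolume $\nu/\mu\ge1$. Let $m$ be its minimal nonzero length. If $m\ge1$, its points are $m$-separated. If $m<1$, a disc of radius $t\ge1$ about the origin contains $O(t/m+t^2)$ of them. Hence
\[
\Phi(g)\ll\nu\min(m^{-1},m^{-3}).
\]
On $\Omega$ we have $m\ge Z^{-3}\min(1/\mu,\nu)\ge\nu Z^{-11}$, which proves the first bound. By Siegel's mean value theorem, the set where $m\le t$ has measure $O(t^2\mu/\nu)$. Summing over dyadic $t\gg\nu Z^{-11}$ gives
\[
\|\Phi\|_\Omega^2\ll\mu\nu\sum_t\min(1,t^{-4})\ll\mu\nu\log(XZ).\qedhere
\]
\end{proof}

We now come to the central estimate. Its proof diagonalizes $Q$ in a basis that depends on the block.

\begin{lemma}\label{lem:minor}
If $\sys(g_x)\ge Z^{-2}$, then
\begin{equation}\label{eq:sup}
S_w(x)\lessapprox X^{k/2}.
\end{equation}
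Let $\chi$ be a smooth function on $\SL_2(\Z)\backslash G$, supported where $\sys\ge Z^{-2}$. Suppose that
\[
\int_0^1|(\partial\chi)(g\nn_t)|^2\,dt\le\mathcal N^2
\quad\text{for all $g$ and all }\partial\in\{1,\partial_0,\partial_-,\partial_-\partial_0\}.
\]
Then $I(n)=\int_0^1S_w(x)\chi(g_x)e(-nx)\,dx$ satisfies
\begin{equation}\label{eq:minor}
I(n)\lessapprox\mathcal NX^{k/2}n^{\theta-1/2}(1+n/X)^{1/2}.
\end{equation}
If $n\le Z$ and $\|\chi\|_{C^{l_0}}\lessapprox1$, then also
\begin{equation}\label{eq:saving}
I(n)\lessapprox X^{k/2-\eta_1},
\end{equation}
where $\eta_1>0$ depends only on $F$.
\end{lemma}

\begin{proof}
Since $g_x=\da_{1/X}\nn_{xX}$, we have $\int_0^1|\chi(g_x)|\,dx\ll\mathcal N$. By Lemma \ref{lem:loc}(i), it therefore suffices to treat one block with all $U_i\le Z^4\sqrt X$.

Number the $\mathbf u$-variables so that their sizes are nonincreasing, and do the same for the $\mathbf v$-variables. Let $u_i$ be the first $\mathbf u$-variable occurring in $Q$. Let $v_j$ be the first variable for which $u_iv_j$ has a nonzero coefficient $b$. Then
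\[
Q=\tilde u_i\tilde v_j+Q',\qquad \tilde u_i=b^{-1}\frac{\partial Q}{\partial v_j},\qquad \tilde v_j=\frac{\partial Q}{\partial u_i},
\]
where $Q'$ involves neither $u_i$ nor $v_j$. The form $\tilde u_i$ involves only $u_i,u_{i+1},\dots$, and $\tilde v_j$ involves only $v_j,v_{j+1},\dots$. Repeat this with $Q'$. After $\rho$ steps, $Q$ is a sum of $\rho$ products of pairs of new variables, and the other $D-2\rho$ variables do not occur.

This rational substitution is triangular, adds to each variable only multiples of variables of no greater size, and belongs to a finite set depending on $Q$. Hence the induced substitution on the ratios $m_i/U_i$ is bounded and has bounded inverse. So $\Xi$ still has bounded support and bounded derivatives. We expand it in a Fourier series on a larger cube and multiply by a product of cutoffs. The coefficients decay rapidly, and all bounds below depend polynomially on finitely many seminorms. We may therefore assume that $\Xi$ is a product of functions of one variable.

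In the new variables $\phi$, extended by zero, is supported on $H^{-1}\Z^D$ and periodic modulo $H\Z^D$, for an integer $H$ depending only on $F$. So we may also restrict each variable to one coset of $H\Z$ in $H^{-1}\Z$.

The block now factors. Each variable absent from $Q$ contributes a constant $\lessapprox\sqrt X$. Consider a pair of variables $u,v$, named so that their sizes satisfy $U\le U'$. Poisson summation gives
\[
\sum_{\substack{u\in u_0+H\Z\\v\in v_0+H\Z}}f_1\Big(\frac uU\Big)f_2\Big(\frac v{U'}\Big)e(xuv)
=\frac{U'}H\sum_{\substack{u\in u_0+H\Z\\t\in H^{-1}\Z}}e(-tv_0)f_1\Big(\frac uU\Big)\check f_2\big(U'(ux+t)\big).
\]
Put $\mathbf p=H(u,t)$, $N=H^2$, $\mu=U/\sqrt X$ and $\nu=U'/\sqrt X$. The right side is $\sqrt X(\Phi(g_x)+c_0)$, where $\Phi$ has the form \eqref{eq:Phi} and the constant $c_0\lessapprox1$ comes from $\mathbf p=0$. Since $|\beta|+(D-2\rho)+\rho\le k$, the block is a combination, with coefficients $\lessapprox X^{k/2}$, of functions $\Pi(g_x)$, where $\Pi$ is a product of at most $\rho$ functions \eqref{eq:Phi}. Lemma \ref{lem:binary} now gives \eqref{eq:sup}.

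It remains to estimate $\widehat\Psi(n,1/X)$ for $\Psi=\chi\Pi$. Let $\omega$ be the minimum of $1$ and the numbers $\mu\nu$ belonging to the factors of $\Pi$. Apply the $L^2$-bound of Lemma \ref{lem:binary} to a factor with least $\mu\nu$, and the supremum bound to the others. For a fixed monomial $\partial$ in $\partial_+$ and $\partial_0$ we get $\|\partial\Pi\|_\Omega\lessapprox\omega^{1/2}$. If $\partial$ also contains one $\partial_-$, we get $\|\partial\Pi\|_\Omega\lessapprox\omega^{-1/2}$.

For any smooth $\Theta$,
\[
|\Theta(g)|^2\ll\int_0^1\big(|\Theta|^2+|\partial_+\Theta|^2\big)(g\nn_{-t})\,dt.
\]
Let $\chi'$ be one of the four derivatives of $\chi$ in the statement. Multiply by $|\chi'(g)|^2$, integrate, and replace $g$ by $g\nn_t$. This yields
\[
\|\chi'\Theta\|\ll\mathcal N\big(\|\Theta\|_\Omega+\|\partial_+\Theta\|_\Omega\big).
\]
Thus $B_0\lessapprox\mathcal N\omega^{1/2}$ and $B_1\lessapprox\mathcal N\omega^{-1/2}$ in Lemma \ref{lem:trace}, and so
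\begin{equation}\label{eq:Psi}
|\widehat\Psi(n,1/X)|^2\lessapprox\mathcal N^2n^{2\theta-1}(\omega+n/X).
\end{equation}
This proves \eqref{eq:minor}.

For \eqref{eq:saving}, we may take $\mathcal N\lessapprox1$. If $\omega\le X^{-\eta_0/(2l_0)}$, we use \eqref{eq:Psi}. Otherwise $\|\Psi\|_{C^{l_0}}\lessapprox\omega^{-l_0}\le X^{\eta_0/2}$, and \eqref{eq:equi} with integration by parts gives $\widehat\Psi(n,1/X)\lessapprox X^{-\eta_0/2}$. So $\eta_1=\eta_0/(4l_0)$ is admissible.
\end{proof}

The same lemma controls the singular series, once $\chi$ is concentrated near the Farey fractions.

\begin{lemma}\label{lem:farey}
Fix $j\le k$ and $l\ge0$. Then
\begin{equation}\label{eq:alpha}
\alpha_{j,l}(h/c)\ll c^{k-2j+\eps}.
\end{equation}
If $C\ge1$ and $W$ is a test function with $\|W\|_{C^2}\ll1$, then
\begin{equation}\label{eq:farey}
\sum_cW(c/C)A_{j,l}(c,n)\ll(nC)^\eps\,C^{k-2j}(C^2+n)\,n^{\theta-1/2}.
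\end{equation}
Finally, there is $0<\eta<1$ such that, for $n\le C^\eta$ and $C\le C'\le2C$,
\begin{equation}\label{eq:tail}
\sum_{C<c\le C'}A_{j,l}(c,n)\ll C^{k-2j+2-\eta}.
\end{equation}
\end{lemma}

\begin{proof}
Fix a small $\delta>0$, and put $Z=(2nC)^\delta$ and $X=C^2Z^2$. We may assume that $nC$ is large. Fix $J\ge|j|$, large in terms of $\delta$.

The functions $t^{i-1}(\log t)^m$ are linearly independent on $[1/2,3]$. Hence any finite set of Taylor coefficients of $\tilde w$ at the integers $-J,\dots,k$ can be prescribed. Choose $w$ so that, to orders exceeding those of the poles in Lemma \ref{lem:cont}, $\tilde w(s)$ agrees with $X^{j-s}(s-j)^l/l!$ at $j$ and vanishes at the other integers in this range. We can take $w$ to be a combination of fixed test functions whose coefficients are polynomials in $\log X$, and hence $O(Z)$. Lemma \ref{lem:minor} therefore applies to $w$. By \eqref{eq:local},
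\begin{equation}\label{eq:extract}
S_w(h/c)=X^j\alpha_{j,l}(h/c)+O((nC)^{-10})\qquad(C/2\le c\le3C).
\end{equation}
By \eqref{eq:vector}, $\sys(g_{h/c})=c/\sqrt X\asymp1/Z$. Taking $n=1$ and $\delta$ small, we obtain \eqref{eq:alpha} from \eqref{eq:sup}.

Fix a smooth $\mathcal K$ supported in $[-1,1]$ with $\check{\mathcal K}(t)=1+O(|t|^B)$, where $B$ is large in terms of $\delta$. Put $\Lambda=Z(1+n/X)$ and
\[
\chi(g)=\sum_{\mathbf p\text{ primitive}}W(Zz_1)\,\Lambda\,\mathcal K(\Lambda z_2/z_1).
\]
A contributing vector has length $\asymp1/Z$. So $\chi$ is supported where $\sys\asymp1/Z$, and at most one $\mathbf p$ contributes along any segment $g\nn_t$, $0\le t\le1$. The slope $\sigma=z_2/z_1$ is translated by $t$ along this segment, and
\[
\partial_0z_1=z_1/2,\qquad\partial_0\sigma=-\sigma,\qquad\partial_-z_1=\sigma z_1,\qquad\partial_-\sigma=-\sigma^2.
\]
The four derivatives of $\chi$ in Lemma \ref{lem:minor} are therefore $O(\Lambda)$ and vanish unless $|\sigma|\le1/\Lambda$. So we may take $\mathcal N\ll\Lambda^{1/2}$.

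For $\mathbf p=(c,-h)$ and $g=g_x$, we have $Zz_1=c/C$ and $\sigma=X(x-h/c)$. Consequently,
\[
XI(n)=\sum_cW\Big(\frac cC\Big)\sideset{}{^*}\sum_{h\bmod c}\sum_ma(m)w\Big(\frac mX\Big)e\Big(\frac{(m-n)h}c\Big)\check{\mathcal K}\Big(\frac{m-n}{\Lambda X}\Big).
\]
The last factor is $1+O(Z^{-B})$, so \eqref{eq:extract} gives
\begin{equation}\label{eq:sample}
X^j\sum_cW(c/C)A_{j,l}(c,n)=XI(n)+O((nC)^{-8}).
\end{equation}
Now \eqref{eq:farey} follows from \eqref{eq:minor}, on taking $\delta$ small in terms of $\eps$ and $j$.

For \eqref{eq:tail}, suppose that $n\le C^\delta$. Take instead a function $W$ equal to $1$ on $[1,C'/C]$ and supported within distance $1/Z$ of this interval, with $W^{(i)}\ll Z^i$. Then \eqref{eq:sample} still holds, $\Lambda\ll Z$, and $\|\chi\|_{C^{l_0}}\lessapprox1$. We use \eqref{eq:saving} for the smoothed sum and \eqref{eq:alpha} to remove the smoothing. The left side of \eqref{eq:tail} is then
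\[
\ll C^{k-2j+2}\big(C^{-2\eta_1}Z^{O_j(1)}+C^\eps/Z\big).
\]
For small enough $\delta$, this proves \eqref{eq:tail} with $\eta=\delta/2$.
\end{proof}

The last lemma carries out the circle method.

\begin{lemma}\label{lem:circle}
Fix a small $\delta>0$. For large $X$, put $Z=X^\delta$ and $C_0=\sqrt X/Z$. There is an integer $J=J(\delta)$ such that, for $X\le n\le2X$,
\begin{equation}\label{eq:circle}
a(n)=\sum_{-J\le j\le k}\sum_ln^{j-1}(\log n)^l\sum_cV(c/C_0)A_{j,l}(c,n)+I(n)+O(1),
\end{equation}
where $I(n)\lessapprox n^{(k-1)/2+\theta}$ and $\sum_{X\le n\le2X}|I(n)|^2\lessapprox X^k$.
\end{lemma}

\begin{proof}
Fix a test function $w$ equal to $1$ on $[1,2]$, so that $a(n)=\int_0^1S_w(x)e(-nx)\,dx$. Choose $J$ with $Z^{2J}\ge X^{K+1}$. Then put $Z_1=X^{\delta_1}$, where $0<\delta_1\le\delta/2$ is fixed so that $Z_1^{l_J+1}\le X$. Define
\[
\chi_0(g)=1-V(Z^2\sys(g)),\qquad
\chi_1(g)=\sum_{\substack{\mathbf p\text{ primitive}\\z_1>0}}V(Zz_1)\,V\Big(\frac{z_2}{Z_1z_1}\Big),
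\]
and $\chi=\chi_0(1-\chi_1)$. A primitive vector of length less than $1$ is unique up to sign. So at most one term of $\chi_1$ is nonzero, these functions are smooth, and $\|\chi\|_{C^2}\lessapprox1$. We insert into the integral the decomposition
\[
1=\chi+(1-\chi_0)(1-\chi_1)+\chi_1.
\]

Let $I(n)$ be the contribution of $\chi$. Its pointwise bound is \eqref{eq:minor}. Its mean square bound follows from \eqref{eq:sup} and Bessel's inequality.

The second term contributes a negligible amount. Indeed, if $\chi_0(g_x)\ne1$, a shortest vector has length at most $2Z^{-2}$. Apply Lemma \ref{lem:loc}(ii) with $Z_1^{1/2}$ in place of $Z$. Either $S_w(x)$ is negligible, or there is a lattice vector whose length and slope are $O(Z_1^{1/2})$. That vector is parallel to the shortest one, and then $\chi_1(g_x)=1$.

By \eqref{eq:vector}, the contribution of $\chi_1$ is
\[
\frac1X\sum_cV(c/C_0)\sideset{}{^*}\sum_{h\bmod c}e(-hn/c)S_{w_n}(h/c),\qquad
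w_n(t)=w(t)Z_1\check V\big(Z_1(t-n/X)\big).
\]
We apply \eqref{eq:local}. Since $\|w_n\|_{C^{l_J}}\ll X$, the errors total $O(X^{K+1}Z^{-2J})=O(1)$. The function $\check V$ has integral $1$, and all its higher moments vanish. Taylor's formula therefore shows that $\tilde w_n(s)-(n/X)^{s-1}$ is negligible, uniformly for bounded $s$. So we may replace $\tilde w_n(s)X^{s-1}$ by $n^{s-1}$ in the residues, which gives \eqref{eq:circle}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $j\ge k/2+1$, and choose one $\eta$ in \eqref{eq:tail} for all such $j$ and $l$. By \eqref{eq:alpha} and \eqref{eq:tail}, the series $\mathfrak S_{j,l}(n)$ converges and is $O(n^\eps)$. Moreover, for $C\ge n^{1/\eta}$,
\begin{equation}\label{eq:far}
n^{j-1}\sum_{c>C}A_{j,l}(c,n)\ll n^{k/2-1}.
\end{equation}
By partial summation, the same holds for a smoothly truncated tail.

Apply Lemma \ref{lem:circle} with $X=n$, and use $\psi$ to split all sums over $c$ into dyadic ranges. By \eqref{eq:farey}, the range $c\asymp C$ in the term indexed by $(j,l)$ contributes
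\begin{equation}\label{eq:block}
\ll(nC)^\eps\,n^{(k-1)/2+\theta}\Big(\frac{C^2}n\Big)^{k/2-j}\Big(1+\frac{C^2}n\Big).
\end{equation}

If $j\le k/2$, the product of the last two factors is bounded for $C\ll C_0$, and we discard these terms. If $j\ge k/2+1$, it is $O(Z^k)$ for all $C\gg C_0$. We then replace $V(c/C_0)$ by $1$, using \eqref{eq:block} for $C\ll n^{1/\eta}$ and \eqref{eq:far} beyond. If $j=(k+1)/2$, it is $O(Z)$ for $C_0\ll C\ll\sqrt n$, and we replace $V(c/C_0)$ by $V(c/\sqrt n)$.

The total error is $O(n^{(k-1)/2+\theta+\eps}Z^{O(1)})$, where the exponent of $Z$ depends only on $F$. Since $Z=n^\delta$ and $\delta$ is arbitrarily small, the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{thm:mean}}\label{sec:mean}

The large sieve now takes the place of \eqref{eq:farey}. It states that, for arbitrary complex numbers $b_{h,c}$,
\[
\sum_{X\le n\le2X}\Big|\sum_{c\le2C}\ \sideset{}{^*}\sum_{h\bmod c}b_{h,c}\,e(-hn/c)\Big|^2\ll(X+C^2)\sum_{c,h}|b_{h,c}|^2.
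\]

\begin{proof}[Proof of Theorem \ref{thm:mean}]
It suffices to treat $X\le n\le2X$. By \eqref{eq:circle}, $E(n)-I(n)$ is, up to $O(1)$, a sum of terms indexed by $(j,l)$. In them $A_{j,l}(c,n)$ has the weight $V(c/C_0)$ if $j\le(k+1)/2$, and the weight $V(c/C_0)-1$ if $j\ge k/2+1$. These weights do not depend on $n$. By the large sieve and \eqref{eq:alpha}, the sum over $n$ of the squared modulus of the range $c\asymp C$ is
\[
\ll(XC)^\eps\,X^k\Big(\frac{C^2}X\Big)^{k+1-2j}\Big(1+\frac{C^2}X\Big).
\]
In the first case $C\ll C_0$ and $k+1-2j\ge0$. In the second case $C\gg C_0$ and $k+2-2j\le0$. In both cases the bound is $O((XC)^\eps X^kZ^{2k})$. By \eqref{eq:far}, only the $O(\log X)$ ranges with $C\ll X^{1/\eta}$ need to be considered. Together with the mean square bound for $I(n)$, this proves the theorem on taking $\delta$ small.
\end{proof}

\section{Proof of Theorem \ref{thm:conv}}\label{sec:conv}

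For a root of unity $\xi$ and an integer $b\ge3$, consider the auxiliary series
\[
F_{\xi,b}(q)=\Delta(q)\sum_{v=1}^\infty\frac{\xi^vv^{b-1}q^v}{1-q^v}\in\mathcal L_k,\qquad k=b+12.
\]
It decays rapidly as $q$ tends radially to any root of unity. Hence all its series $L(s,h/c)$ are entire, and all main terms in Theorem \ref{thm:main} vanish.

\begin{proof}[Proof of Theorem \ref{thm:conv}]
One direction is Theorem \ref{thm:main}. For the other, assume that the coefficients of every $F_{\xi,b}$ are $O(n^{(k-1)/2+\eps})$. Let $f$ be a Maass newform of weight $\kappa\in\{0,1\}$, level $N$, spectral parameter $t_f$ and eigenvalues $\lambda(n)$. We regard $f$ as a function on $\Gamma_1(N)\backslash G$. Let $\Delta^\sharp$ be the usual lift of $\Delta$ to $G$, and put
\[
\Psi(g)=\Delta^\sharp(g)\sum_{\substack{\mathbf p\equiv(0,1)\bmod N\\z_1>0}}(z_2+iz_1)^{-b}.
\]
This is a bounded function on $\Gamma_1(N)\backslash G$. For $(a,N)=1$, the Lipschitz formula shows that $\Psi_a(\nn_x\da_y)$ is a constant times $y^{k/2}F_{e(a/N),b}(e(x+iy))$. By our assumption, \eqref{eq:heckeF} and Parseval's identity,
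\begin{equation}\label{eq:horo}
\int_0^1|T_n\Psi(\nn_x\da_y)|^2\,dx\ll n^{1+\eps}y^{-\eps}\qquad(0<y\le1).
\end{equation}

We first choose $b$ so that $\langle\Psi,f\rangle\ne0$. Write each $\mathbf p$ as a positive multiple of a primitive vector and unfold. This shows that $\langle\Psi,f\rangle$ is a nonzero constant times
\[
\sum_{m\ge1}\frac{\chi_f(m)}{m^b}\cdot\int_0^\pi e^{i(k-\kappa)\vartheta}\,d\vartheta\cdot
\frac{\Gamma(\frac{k-1}2+it_f)\,\Gamma(\frac{k-1}2-it_f)}{\Gamma(\frac{k-\kappa}2)}\cdot
\sum_{m\ge1}\frac{\tau(m)\overline{\lambda(m)}}{m^{(k-1)/2}}.
\]
Here $\chi_f$ is the character of $f$ or its conjugate, the angular integral comes from the condition $z_1>0$, and the gamma quotient is the Whittaker integral $\int_0^\infty e^{-y/2}W_{\kappa/2,it_f}(y)y^{k/2-2}\,dy$. All four factors are nonzero if $b$ is large and $k-\kappa$ is odd. Fix such a $b$.

Let $n=p^m$ with $p\nmid N$ prime. We apply \eqref{eq:equi} after smoothing $\Psi$. Choose smooth functions $H_1,H_2$ of the argument of $z_2+iz_1$, with $l$th derivatives $O(n^l)$, such that $|\mathbf 1_{z_1>0}-H_1|\le H_2$ everywhere and $H_2$ has mean $O(1/n)$. Summing over nonzero $\mathbf p\equiv(0,1)\bmod N$, put
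\[
\Psi'=\Delta^\sharp\sum_{\mathbf p}H_1\cdot(z_2+iz_1)^{-b},\qquad
\Theta=|\Delta^\sharp|\sum_{\mathbf p}H_2\cdot|z_2+iz_1|^{-b}.
\]
Then $|\Psi-\Psi'|\le\Theta$, and averaging over rotations gives $\int\Theta\ll1/n$. Since $\Delta^\sharp$ has no zeros and decays rapidly in the cusp, $\Psi'$ and $\Theta$ are smooth with $C^{l_0}$-norms $O(n^{l_0})$.

The operator $T_n$ is a sum of at most $2n$ left translations. We apply \eqref{eq:equi} to $\bar f\,T_n\Psi'$ and to $T_n\Theta$, with $y=n^{-(l_0+1)/\eta_0}$. Together with \eqref{eq:horo}, this gives
\[
\langle T_n\Psi,f\rangle=\int_0^1(\bar f\,T_n\Psi)(\nn_x\da_y)\,dx+O(1)\ll n^{1/2+\eps}.
\]
Since $T_n$ is normal, the left side has modulus $n^{1/2}|\lambda(n)|\,|\langle\Psi,f\rangle|$. Thus $\lambda(p^m)\ll p^{m\eps}$ for every $\eps>0$, and both Satake parameters at $p$ have modulus $1$. For $p\mid N$, newform theory gives $\lambda(p^m)=\lambda(p)^m$ and $|\lambda(p)|\le1$. Hence $|\lambda(n)|\le\sigma_0(n)$ for all $n$.
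\end{proof}

\section{Concluding remarks}

The identities of Cui and Tang \cite{CT} factor a double Lambert series by a global rearrangement. Lemma \ref{lem:minor} shows that every multiple Lambert series factors after it has been cut into dyadic blocks. The resulting functions have half a derivative in $L^2$ in the direction $\partial_-$, which is just what Lemma \ref{lem:trace} needs. This is why the boundaries of the summation range cost only $n^\eps$, whatever the depth.

The main terms can be computed from radial limits. For example, let $k_1,\dots,k_r\ge2$ have sum $k$, and let $a(n)$ be the sum of $v_1^{k_1-1}\cdots v_r^{k_r-1}$ over $u_1v_1+\dots+u_rv_r=n$ with $u_1>\dots>u_r$. By dominated convergence, $t^kF(e(h/c)e^{-t})$ tends to $c^{-k}\zeta(k_1,\dots,k_r)\prod(k_i-1)!$, where $\zeta(k_1,\dots,k_r)$ is the multiple zeta value. The term $j=k$ of Theorem \ref{thm:main} is therefore
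\[
\frac{(k_1-1)!\cdots(k_r-1)!}{(k-1)!}\cdot\frac{\zeta(k_1,\dots,k_r)}{\zeta(k)}\,\sigma_{k-1}(n).
\]

One question remains open in odd weight. Theorem \ref{thm:mean} shows that the finite sum in \eqref{eq:odd} can be omitted for almost all $n$. For an individual $n$, the estimates \eqref{eq:alpha} and \eqref{eq:farey} bound its contribution only by $O(n^{(k-1)/2+1/4+\theta/2+\eps})$, and we do not know whether it can always be absorbed into the error term.

\begin{thebibliography}{99}

\bibitem{AAB} T. Amdeberhan, G. E. Andrews and C. Ballantine, Lambert series and double Lambert series, J. Combin. Theory Ser. A 221 (2026), 106154.

\bibitem{ADSY} G. E. Andrews, A. Dixit, D. Schultz and A. J. Yee, Overpartitions related to the mock theta function $\omega(q)$, Acta Arith. 181 (2017), 253--286.

\bibitem{Bac} H. Bachmann, The algebra of bi-brackets and regularized multiple Eisenstein series, J. Number Theory 200 (2019), 260--294.

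\bibitem{BKa} H. Bachmann and H. Kanno, The $\mathfrak{sl}_2$-algebra structure of multiple Eisenstein series, arXiv:2609.03777.

\bibitem{BKu} H. Bachmann and U. K\"uhn, The algebra of generating functions for multiple divisor sums and applications to multiple zeta values, Ramanujan J. 40 (2016), 605--648.

\bibitem{BH} V. Blomer and G. Harcos, The spectral decomposition of shifted convolution sums, Duke Math. J. 144 (2008), 321--339.

\bibitem{CM} F. Cellarosi and J. Marklof, Quadratic Weyl sums, automorphic functions and invariance principles, Proc. London Math. Soc. 113 (2016), 775--828.

\bibitem{CX} R. Chen and T. Xu, Transformation formulae and applications for double Lambert series, arXiv:2605.28393.

\bibitem{COU} L. Clozel, H. Oh and E. Ullmo, Hecke operators and equidistribution of Hecke points, Invent. Math. 144 (2001), 327--351.

\bibitem{CKS} S.-P. Cui, R. Kumar and A. Singh, Two proofs of a conjecture of Amdeberhan, Andrews and Ballantine for double Lambert series and a new representation for $E_2(q)$, arXiv:2605.21163.

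\bibitem{CT} S.-P. Cui and D. Tang, Identities and transformations for Lambert series and double Lambert series, arXiv:2604.08839.

\bibitem{Del} P. Deligne, La conjecture de Weil. I, Publ. Math. IH\'ES 43 (1974), 273--307.

\bibitem{Est} T. Estermann, On the representations of a number as the sum of three products, Proc. London Math. Soc. (2) 29 (1929), 453--478; On the representations of a number as the sum of two products, ibid. 31 (1930), 123--133.

\bibitem{Fang} Q. Fang, On the double Lambert series conjecture of Andrews--Dixit--Schultz--Yee, arXiv:2604.06242.

\bibitem{HB} D. R. Heath-Brown, A new form of the circle method, and its application to quadratic forms, J. Reine Angew. Math. 481 (1996), 149--206.

\bibitem{Kim} H. H. Kim, Functoriality for the exterior square of $\mathrm{GL}_4$ and the symmetric fourth of $\mathrm{GL}_2$, with Appendix 2 by H. H. Kim and P. Sarnak, J. Amer. Math. Soc. 16 (2003), 139--183.

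\bibitem{LST} R. J. Lemke Oliver, S. T. Shrestha and F. Thorne, Asymptotic identities for additive convolutions of sums of divisors, arXiv:2007.09275.

\bibitem{Mac} P. A. MacMahon, Divisors of numbers and their continuations in the theory of partitions, Proc. London Math. Soc. (2) 19 (1921), 75--113.

\bibitem{Mat} K. Matsumoto, The analytic continuation and the asymptotic behaviour of certain multiple zeta-functions I, J. Number Theory 101 (2003), 223--243.

\bibitem{Mot} Y. Motohashi, The binary additive divisor problem, Ann. Sci. \'Ecole Norm. Sup. (4) 27 (1994), 529--572.

\bibitem{Ram} S. Ramanujan, On certain arithmetical functions, Trans. Cambridge Philos. Soc. 22 (1916), 159--184.

\bibitem{Sar} P. Sargos, Prolongement m\'eromorphe des s\'eries de Dirichlet associ\'ees \`a des fractions rationnelles de plusieurs variables, Ann. Inst. Fourier 34 (1984), 83--123.

\bibitem{Str} A. Str\"ombergsson, On the deviation of ergodic averages for horocycle flows, J. Mod. Dyn. 7 (2013), 291--328.

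\bibitem{Ven} A. Venkatesh, Sparse equidistribution problems, period bounds and subconvexity, Ann. of Math. (2) 172 (2010), 989--1094.

\bibitem{Yu} J. Yu, Modularity criteria for multiple Eisenstein series, arXiv:2610.21291.

\end{thebibliography}

\end{document}
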